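\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{A Torelli theorem for positive closed currents\\ of higher bidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be compact K\"ahler manifolds with very ample canonical bundles. We prove that an isomorphism of their real cohomology algebras, compatible with Hodge types, preserves the classes of positive closed currents on all powers of $X$ and $Y$ if and only if it comes from a biholomorphism, up to the action of $\C^*$ defining the Hodge decomposition. Nothing is assumed about integral classes. In dimension at least two, the cones of the third power already determine the manifold.
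\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. Denote by $\E^p(X)\subset H^{p,p}(X,\R)$ the cone of classes of positive closed $(p,p)$-currents, and by $\E(X)$ the union of these cones. Positive means weakly positive, as in \cite{Dem}, unless otherwise stated.

Demailly's problem of intersecting such currents \cite{Dem92} was solved by Dinh and Sibony when one factor has a continuous super-potential \cite{DS09,DS10}, and Vu proved that their product is positive \cite{Vu}. So classes of positive currents with continuous super-potentials meet $\E(X)$ non-negatively. One would like to know which classes are positive, and on what data of $X$ the answer depends.

In the extreme bidegrees, the answer is numerical. Demailly and P\u aun \cite{DP} showed that the K\"ahler cone and its dual $\E^{n-1}(X)$ depend only on the cohomology ring, the Hodge types and the classes of subvarieties. In particular, these cones are the same for the very general members of a family. For projective $X$, the cone $\E^1(X)$ is dual to the movable cone \cite{BDPP,WN}. In intermediate bidegrees, several familiar properties are known to fail \cite{DELV,BH}, but there is no general description. We show here that these cones are complete invariants for a large class of manifolds.

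A \emph{Hodge morphism} $\phi:H^*(X,\R)\to H^*(Y,\R)$ is a homomorphism of unital $\R$-algebras whose complexification sends $H^{p,q}(X)$ into $H^{p,q}(Y)$ for all $p,q$. By the K\"unneth formula, it induces Hodge morphisms
$$\phi_k=\phi^{\otimes k}:H^*(X^k,\R)\to H^*(Y^k,\R).$$
For $z\in\C^*$, let $\kappa_z$ be the Hodge automorphism equal to $z^p\bar z^q$ on $H^{p,q}$. It acts on $(p,p)$-classes by a positive scalar, so it preserves all our cones. Here is the main result.

\begin{theorem}\label{main}
Let $X$ and $Y$ be compact K\"ahler manifolds with very ample canonical bundles, and let $\phi:H^*(X,\R)\to H^*(Y,\R)$ be a Hodge isomorphism. The following properties are equivalent.
\begin{enumerate}
\item[(i)] $\phi_k(\E(X^k))\subset\E(Y^k)$ for every $k\ge1$.
\item[(ii)] $\phi_k(\E(X^k))=\E(Y^k)$ for every $k\ge1$.
\item[(iii)] $\phi=f^*\circ\kappa_z$ for a biholomorphism $f:Y\to X$ and some $z\in\C^*$.
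\end{enumerate}
\end{theorem}

Thus, up to the action of $\C^*$, the cones recover the integral lattice, and hence the periods. If one only wants the manifold, the third power is enough and the hypotheses can be weakened.

\begin{theorem}\label{cube}
Let $X$ and $Y$ be compact K\"ahler manifolds of dimension $n\ge2$, and assume that the canonical map of $X$ is bimeromorphic onto its image. Let $\phi:H^*(X,\R)\to H^*(Y,\R)$ be an injective Hodge morphism. Assume that $\phi_3$ sends the class of every smooth positive closed form on $X^3$ to the class of a positive closed current. Then there are a dominant meromorphic map $f:Y\dashrightarrow X$ and $\lambda\in\C^*$ such that $\phi=\lambda f^*$ on $H^{n,0}(X)$.

If moreover $\phi$ is onto and the canonical map of $Y$ is bimeromorphic onto its image, then $f$ is bimeromorphic. The same statements hold with ``positive'' replaced by ``strongly positive''.
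\end{theorem}

The real cohomology algebra with its Hodge types does not vary in a smooth family. Indeed, parallel transport by the type-preserving part of the Gauss--Manin connection is a Hodge isomorphism. Between very general fibres it preserves the K\"ahler cones \cite[Th.~0.8]{DP}. By Theorem \ref{cube}, if the fibres $X_t$ have very ample canonical bundles and dimension at least two, it sends $\E(X_t^3)$ into $\E(X_s^3)$ only when $X_t\simeq X_s$. Theorem \ref{cube} also applies to the surfaces of Bauer and Catanese \cite{BC}, whose period map has fibres of positive dimension.

One cannot replace ``very ample'' by ``ample'' in Theorem \ref{main}. Suppose that $H^*(X,\R)$ is generated by a K\"ahler class. Pairing with complementary monomials shows that $\E^p(X^k)$ is the cone generated by the monomials of degree $p$ in the $k$ pull-backs of this class. So non-isomorphic fake projective planes \cite{PY} have the same cones.

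The closest earlier results are Royden's theorem \cite{Royden} and its extensions by Chi and Yau \cite{CY,Chi}, which recover a variety from the $L^{2/m}$ pseudonorms of its $m$-canonical forms. Those results take the integrals as given. Here we extract some of them from cohomology. The passage from the integrals to the variety, through Rudin's equimeasurability theorem, follows Markovic \cite{Markovic}; see also \cite{DWZZ}.

Section \ref{s2} contains the pointwise tools. Theorem \ref{cube} is proved in Section \ref{s3} and Theorem \ref{main} in Section \ref{s4}. The ideas are as follows.

Let $\sigma_1,\sigma_2,\tau$ be holomorphic $n$-forms with $\int|\tau|^2=1$, and let $\rho$ be a volume form on $X$. In the notation of Section \ref{s2}, the closed $(n,n)$-form
$$\rho(x)+|\tau(y_1)|^2+|\tau(y_2)|^2+2\re\sum_{a=1}^2\la\sigma_a(x),\tau(y_a)\ra+CJ(y_1,y_2)$$
on $X^3$ is positive for $C$ large if $\rho\ge\max(|\sigma_1|^2,|\sigma_2|^2)$. A holomorphic form is the only closed $(n,0)$-current in its class. This forces every positive current in the above class to satisfy a similar pointwise inequality. So the cone detects the number $\int_X\max(|\sigma_1|^2,|\sigma_2|^2)$, and these numbers determine the canonical image.

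The other classes have no preferred representative. We first show that $\phi$ lifts to certain families of positive closed forms, preserving their linear relations. We then couple these families to holomorphic forms, in such a way that the arithmetic-geometric mean inequality is almost an equality for K\"ahler metrics given by Yau's theorem. This identifies the lift pointwise.

\section{Positive forms on products of manifolds}\label{s2}

All manifolds are connected. We refer to \cite[Chap.~III]{Dem} for the following facts. A real $(p,p)$-form is \emph{positive} if its restriction to every complex tangent $p$-plane is non-negative. It is \emph{strongly positive} if at each point it is a sum of products of $p$ forms $i\ell\wedge\bar\ell$, with $\ell$ of type $(1,0)$. The two cones are dual to each other, and positivity of currents is defined by this duality. Positive currents have order zero. They remain positive after multiplication by a continuous strongly positive form and after a proper push-forward. On a compact K\"ahler manifold, positive closed currents with bounded classes form a weakly relatively compact set.

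We will use three known theorems.
\begin{itemize}
\item (Calabi, Yau \cite{Yau}) If $u$ is a K\"ahler class and $\rho$ is a smooth volume form with $\int\rho=\int u^n$, there is a unique K\"ahler form $v\in u$ with $v^n=\rho$. By the inverse function theorem, $v$ depends continuously on $\rho$ in the $C^\infty$ topology.
\item (Demailly--P\u aun \cite[Cor.~0.3]{DP}) A real $(1,1)$-class is in the closure of the K\"ahler cone if and only if it is non-negative on $\E^{n-1}(X)$.
\item (Rudin \cite{Rudin}) Let $\mu,\mu'$ be probability measures, and let $F_j\in L^1(\mu)$ and $F_j'\in L^1(\mu')$ for $1\le j\le m$. If $\int|1+\sum z_jF_j|\,d\mu=\int|1+\sum z_jF_j'|\,d\mu'$ for all $z\in\C^m$, then $(F_j)$ and $(F_j')$ have the same distribution in $\C^m$.
\end{itemize}

For $(q,0)$-forms $\alpha,\alpha'$, put $\la\alpha,\alpha'\ra=i^{q^2}\alpha\wedge\overline{\alpha'}$ and $|\alpha|^2=\la\alpha,\alpha\ra$. Then
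$$\la\alpha_1,\alpha_1'\ra\wedge\la\alpha_2,\alpha_2'\ra=\la\alpha_1\wedge\alpha_2,\alpha_1'\wedge\alpha_2'\ra.$$
The form $|\alpha|^2$ is positive, and it is strongly positive if $\alpha$ is decomposable. On a space of dimension $n$, we regard non-negative $(n,n)$-forms as densities. So $|\sigma|$ is a half-density when $\sigma$ is an $(n,0)$-form, and $|\re\la\sigma,\tau\ra|\le|\sigma||\tau|$. We identify $H^{n,0}(X)$ with the space of holomorphic $n$-forms, with the norm $\|\sigma\|^2=\int_X|\sigma|^2$.

On a product, $\alpha(x)$ is the pull-back of $\alpha$ from the factor with variable $x$, and $\pi$ is the projection to the first factor. For $(n,0)$-forms $\sigma,\zeta,\tau$ on $X$, we have on $X\times X$
\begin{equation}\label{cross}
2\re\la\sigma(x),\tau(y)\ra\wedge2\re\la\zeta(x),\tau(y)\ra=(-1)^n\,2\re\la\sigma,\zeta\ra(x)\wedge|\tau(y)|^2.
\end{equation}

\begin{lemma}\label{push}
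Let $X$ and $M$ be compact K\"ahler manifolds with $\dim X=n$. Let $T$ and $T_0$ be cohomologous closed currents of order zero and of the same bidegree on $X\times M$. Let $S$ be a smooth closed form on $M$ such that $\pi_*(T\wedge S)$ has bidegree $(0,0)$, $(n,0)$ or $(0,n)$. Then $\pi_*(T\wedge\zeta\wedge S)=\pi_*(T_0\wedge\zeta\wedge S)$ for every continuous form $\zeta$ on $X$.
\end{lemma}
\begin{proof}
A closed current of one of these bidegrees is a constant, a holomorphic form or an antiholomorphic form. It is therefore determined by its class. Hence $\pi_*(T\wedge S)=\pi_*(T_0\wedge S)$, and the projection formula gives the result.
\end{proof}

Fix a K\"ahler form $\omega$ on $X$ and an integer $N\ge2$. Call $\nu\in\{0,\dots,n\}^N$ \emph{mixed} if $\sum\nu_a=(N-1)n$ and $0<\nu_a<n$ for some $a$. Define on $X^N$ the strongly positive closed form
$$J_N=\sum_{\nu\text{ mixed}}\omega(y_1)^{\nu_1}\wedge\dots\wedge\omega(y_N)^{\nu_N}.$$
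We write $J(y_1,y_2)$ for $J_2$.

\begin{lemma}\label{average}
{\rm(a)} Let $v,\theta$ be K\"ahler forms and $\zeta,\tau$ continuous $(n,0)$-forms on $X$, with $|\zeta|^2\le v^n$ and $|\tau|^2\le\theta^n$. Then
$$\sum_{k=0}^nv(x)^{n-k}\wedge\theta(y)^k+2\re\la\zeta(x),\tau(y)\ra$$
is strongly positive on $X\times X$.

{\rm(b)} Let $\tau_a$ be a continuous $(n,0)$-form on the $a$-th factor of $X^N$. Define $\Psi_a=\pm\bigwedge_{b\ne a}\tau_b$, with the sign for which $\tau_a\wedge\Psi_a=\tau_1\wedge\dots\wedge\tau_N$. For $C$ large, $|\sum z_a\Psi_a|^2+CJ_N$ is strongly positive whenever all $|z_a|\le1$.
\end{lemma}
\begin{proof}
Work at a point, with Hermitian forms $h_a$ on the cotangent factors $V_1,\dots,V_N$, regarded also as $(1,1)$-forms. The space of $((N-1)n,0)$-forms is the sum of the spaces $\Lambda^\nu=\bigotimes_a\Lambda^{\nu_a}V_a$. Under $SU(n)^N$, the non-mixed summands are trivial. A mixed $\nu$ has all $\nu_a\ge1$, so the mixed summands are irreducible, non-trivial and pairwise non-isomorphic.

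Let $\psi$ be decomposable, with components $\psi_\nu$, and let $\psi^0$ be the sum of its non-mixed components. By Schur's orthogonality relations, the average of $|\psi|^2$ over $SU(n)^N$ is
\begin{equation}\label{schur}
|\psi^0|^2+\sum_{\nu\text{ mixed}}\frac{\|\psi_\nu\|^2}{\dim\Lambda^\nu}\,\frac{h_1^{\nu_1}\wedge\dots\wedge h_N^{\nu_N}}{\nu_1!\cdots\nu_N!}.
\end{equation}
This form is strongly positive.

For (a), choose coordinates with $v=i\sum dx_j\wedge d\bar x_j$ and $\theta=i\sum dy_j\wedge d\bar y_j$ at the point, and take $\psi=\bigwedge_j(dx_j+dy_j)$. For $\nu=(n-k,k)$ we have $\|\psi_\nu\|^2=\binom nk$ and $\dim\Lambda^\nu=\binom nk^2$. So $n!$ times \eqref{schur} is the form in (a), with $\zeta=\sqrt{n!}\,dx_1\wedge\dots\wedge dx_n$ and $\tau=\sqrt{n!}\,dy_1\wedge\dots\wedge dy_n$. These satisfy $|\zeta|^2=v^n$ and $|\tau|^2=\theta^n$. Rotating $x_1$ and taking convex combinations gives the general case.

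For (b), let $(e_{a,j})_j$ be an orthonormal tangent basis of the $a$-th factor. Let $\psi$ be the contraction of a unit form of top holomorphic degree by $\bigwedge_j(\sum_a\lambda_ae_{a,j})$. It is decomposable, and the coordinates of $\psi^0$ are the $\lambda_a^n$, up to factors of modulus one. We can thus arrange $\psi^0=\sum z_a\Psi_a$ with $\lambda_a$ bounded independently of the point and of $z$. The coefficients in \eqref{schur} are then bounded.
\end{proof}

\begin{lemma}\label{split}
Let $(M_a,\omega_a)$, $0\le a\le3$, be compact K\"ahler manifolds. For a multi-index $\nu$, put $\omega^\nu=\bigwedge_a\omega_a^{\nu_a}$. Fix a multi-index $d$, and let $G$ be the sum of the $\omega^\nu$ with $|\nu|=|d|$ and $\nu\neq d$. Let $\Omega$ be a smooth real $(|d|,|d|)$-form on $\prod M_a$ which is non-negative on all planes $\bigoplus\xi_a$, where $\xi_a$ is a tangent $d_a$-plane of $M_a$. Then for every $\epsilon>0$ there is $C>0$ such that $\Omega+\epsilon\omega^d+CG$ is positive.
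\end{lemma}
\begin{proof}
View the forms as functions on the compact bundle of tangent $|d|$-planes. The value of $\omega^\nu$ at a plane $L$ is a positive constant times the squared norm of the component of multidegree $\nu$ of its unit Pl\"ucker vector. So $G\ge0$. If $G(L)=0$, that vector is an eigenvector of the torus $(\C^*)^4$ which scales the factors. Then $L$ is invariant under this torus and has the form $\bigoplus\xi_a$ with $\dim\xi_a=d_a$. Thus $\Omega+\epsilon\omega^d>0$ on $\{G=0\}$, and compactness gives $C$.
\end{proof}

\begin{lemma}\label{amgm}
Let $0<p<n$. There are constants $c_0,C_0>0$, depending only on $n$, with the following property. Let $v$ be a positive definite $(1,1)$-form on $\C^n$. Let $a,b$ be real forms of bidegrees $(p,p)$ and $(n-p,n-p)$ with $\|a-v^p\|_v\le\delta$ and $\|b-v^{n-p}\|_v\le\delta$, where $\delta\le c_0$. Then every positive $(1,1)$-form $h$ satisfies
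$$a\wedge h^{n-p}+b\wedge h^p\ge\big(a\wedge v^{n-p}+b\wedge v^p-C_0\delta^2v^n\big)\,(h^n/v^n)^{1/2}.$$
\end{lemma}
\begin{proof}
Diagonalize $h$ in a $v$-orthonormal basis. Let $h_I$ be the product of the eigenvalues with indices in $I$. The left side divided by $v^n$ is the mean of $a_Ih_{I^c}+b_Ih_I$ over the sets $I$ with $|I|=p$. Here $a_I$ and $b_I$ are normalized diagonal coefficients of $a$ and $b$, equal to $1+O(\delta)$. We have
$$a_Ih_{I^c}+b_Ih_I\ge2\sqrt{a_Ib_I}\,(h^n/v^n)^{1/2}$$
and $2\sqrt{a_Ib_I}=a_I+b_I-(\sqrt{a_I}-\sqrt{b_I})^2\ge a_I+b_I-C_0\delta^2$. Finally, the mean of $a_I+b_I$ is $(a\wedge v^{n-p}+b\wedge v^p)/v^n$.
\end{proof}

Taking $\delta=0$ and $p=1$, we see that for $n\ge2$,
\begin{equation}\label{Jbound}
J(y_1,y_2)\ge\big(\omega(y_1)^n\big)^{1/2}\big(\omega(y_2)^n\big)^{1/2}\quad\text{on every tangent $n$-plane of }X^2.
\end{equation}

\section{Reconstruction of the canonical image}\label{s3}

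Let $\phi$ satisfy the hypotheses of Theorem \ref{cube}, for either notion of positivity. The image of the class of a volume form is non-zero by injectivity, and its integral is positive by the hypothesis on $\phi_3$. Composing with $\kappa_z$ for some $z>0$, we can assume that
\begin{equation}\label{normal}
\int_Y\phi(\alpha)=\int_X\alpha\quad\text{for }\alpha\in H^{2n}(X,\R).
\end{equation}
Write $\sigma'=\phi(\sigma)$ for $\sigma\in H^{n,0}(X)$. Then $\|\sigma'\|=\|\sigma\|$. Fix an orthonormal basis $\eta_1,\dots,\eta_g$ of $H^{n,0}(X)$.

\begin{proposition}\label{L1}
For all $\sigma_1,\sigma_2\in H^{n,0}(X)$, we have $\int_Y|\sigma_1'||\sigma_2'|=\int_X|\sigma_1||\sigma_2|$.
\end{proposition}
\begin{proof}
Denote the points of $X^3$ and of $Y^3$ by $(x,y_1,y_2)$. Put $\tau_a=\eta_1(y_a)$ and $\tau_a'=\eta_1'(y_a)$. Given continuous $(n,0)$-forms $\zeta_1,\zeta_2$ and a continuous $(n,n)$-form $\rho\ge\max_a|\zeta_a|^2$ on $X$, define
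$$P(\rho,\zeta)=\rho(x)+|\tau_1|^2+|\tau_2|^2+2\re\sum_{a=1}^2\la\zeta_a(x),\tau_a\ra+CJ(y_1,y_2).$$
By \eqref{Jbound}, we can choose $C$ so that $CJ\ge2|\tau_1||\tau_2|$ on all $n$-planes. On such a plane, $P(\rho,\zeta)\ge(\rho^{1/2}-|\tau_1|-|\tau_2|)^2$. So $P(\rho,\zeta)$ is positive. The same construction on $Y^3$, with the $\tau_a'$, gives positive forms $P'(\rho,\zeta)$.

\medskip\noindent\emph{Step 1: positive currents.} Under the first hypothesis of Theorem \ref{cube}, we show that
\begin{equation}\label{max}
\int_Y\max(|\sigma_1'|^2,|\sigma_2'|^2)\le\int_X\max(|\sigma_1|^2,|\sigma_2|^2).
\end{equation}
Take a smooth $\rho\ge\max_a|\sigma_a|^2$. The form $P(\rho,\sigma)$ is smooth, closed and positive. So its class is sent by $\phi_3$ to the class of a positive closed current $T$. This class also contains
$$T_0=\tilde\rho(x)+|\tau_1'|^2+|\tau_2'|^2+2\re\sum_a\la\sigma_a'(x),\tau_a'\ra+C\sum_{0<k<n}\tilde\omega(y_1)^k\wedge\tilde\omega(y_2)^{n-k},$$
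where $\tilde\rho\in\phi\{\rho\}$ and $\tilde\omega\in\phi\{\omega\}$ are smooth forms of bidegrees $(n,n)$ and $(1,1)$. Hence $\rho'=\pi_*(T\wedge|\tau_1'|^2\wedge|\tau_2'|^2)$ is a positive measure of mass $\int_X\rho$.

Put $\zeta=(-1)^{n+1}\sigma_1'$. By Lemma \ref{average}(b), the form
$$Q=\big(|\zeta(x)+\tau_1'|^2+C'J(x,y_1)\big)\wedge|\tau_2'|^2$$
is strongly positive for $C'$ large. So $\pi_*(T\wedge Q)\ge0$. The positive measure $T\wedge J(x,y_1)\wedge|\tau_2'|^2$ vanishes, because its mass can be computed with $T_0$ and is zero for degree reasons. The terms containing $\zeta$ can also be computed with $T_0$, by Lemma \ref{push}. Using \eqref{cross}, we get
$$0\le\rho'+|\zeta|^2+(-1)^n\,2\re\la\sigma_1',\zeta\ra=\rho'-|\sigma_1'|^2.$$
In the same way $\rho'\ge|\sigma_2'|^2$. So the left side of \eqref{max} is at most $\int_X\rho$. Taking the infimum over $\rho$ gives \eqref{max}.

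\medskip\noindent\emph{Step 2: strongly positive currents.} Under the second hypothesis, we show that
\begin{equation}\label{sum}
\int_Y(|\sigma_1'|+|\sigma_2'|)^2\le\int_X(|\sigma_1|+|\sigma_2|)^2.
\end{equation}
Let $\lambda_1,\lambda_2$ be smooth positive functions on $X$ with $\lambda_1+\lambda_2=1$. By Lemma \ref{average}(b), applied pointwise with bounded coefficients, the form
$$\sum_{a=1}^2\Big(\big|\lambda_a(x)^{-1/2}\sigma_a(x)+\lambda_a(x)^{1/2}\tau_a\big|^2+C'J(x,y_a)\Big)\wedge|\tau_{3-a}|^2$$
is strongly positive for $C'$ large. It is closed, since it equals
$$|\tau_1|^2\wedge|\tau_2|^2+\sum_{a=1}^2\Big((\lambda_a^{-1}|\sigma_a|^2)(x)+2\re\la\sigma_a(x),\tau_a\ra+C'J(x,y_a)\Big)\wedge|\tau_{3-a}|^2.$$
So $\phi_3$ sends its class to the class of a strongly positive closed current $T$, and $\int T\wedge P'(\rho,\zeta)\ge0$. Each term of $P'(\rho,\zeta)$ is either smooth and closed or covered by Lemma \ref{push}. The integral thus depends only on the class of $T$. The terms containing $J$ contribute zero for degree reasons, and we obtain
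$$\int_Y\rho+\sum_a\int_X\lambda_a^{-1}|\sigma_a|^2+(-1)^n\,2\re\sum_a\int_Y\la\sigma_a',\zeta_a\ra\ge0.$$
Let $dV$ be a smooth volume form on $Y$. Take
$$\rho=(|\sigma_1'|+|\sigma_2'|)^2,\qquad\zeta_a=(-1)^{n+1}\frac{\rho^{1/2}}{|\sigma_a'|+\epsilon\,dV^{1/2}}\,\sigma_a',$$
and let $\epsilon\to0$. This gives $\int_Y\rho\le\sum_a\int_X\lambda_a^{-1}|\sigma_a|^2$. The infimum over the $\lambda_a$ is the right side of \eqref{sum}.

\medskip\noindent\emph{Step 3: equality.} Let $\Phi(\sigma_1,\sigma_2)$ be the integrand in \eqref{max} or in \eqref{sum}, according to the case. Replace $\sigma_a$ by $U\sigma_a$, where $U$ is a unitary operator of $H^{n,0}(X)$, and average over $U$. The unitary group acts transitively on the linear forms of norm one. So the averages of the two integrands are $c\sum|\eta_j|^2$ and $c\sum|\eta_j'|^2$, with the same constant $c$. Both have integral $cg$. The difference of the two sides is a non-negative continuous function of $U$ with mean zero. Hence \eqref{max}, respectively \eqref{sum}, is an equality.

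In the second case, the proposition follows by expanding the square. In the first case, equality also holds with $\min$ in place of $\max$, since $\|\sigma_a'\|=\|\sigma_a\|$. We apply it to $(\sigma_1,t\sigma_2)$ and use the identity
$$2ab=\int_0^\infty\min(a^2,t^2b^2)\,t^{-2}\,dt\qquad(a,b\ge0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Apply Proposition \ref{L1} to $\eta_1$ and $\eta_1+\sum_{j\ge2}z_j\eta_j$. By Rudin's theorem, the functions $(\eta_j/\eta_1)$ and $(\eta_j'/\eta_1')$ have the same distribution for the probability measures $|\eta_1|^2$ and $|\eta_1'|^2$. In other words, the meromorphic maps
$$\Phi_X=[\eta_1:\dots:\eta_g]:X\dashrightarrow\P^{g-1},\qquad\Phi_Y=[\eta_1':\dots:\eta_g']:Y\dashrightarrow\P^{g-1}$$
push these measures to the same measure. Taking supports, we see that they have the same image. So $f=\Phi_X^{-1}\circ\Phi_Y$ is a dominant meromorphic map, and $f_*|\eta_1'|^2=|\eta_1|^2$.

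There is a meromorphic function $\lambda$ on $Y$ such that $\eta_j'=\lambda f^*\eta_j$ for all $j$. The equality of measures says that $\sum_{f(y)=x}|\lambda(y)|^2=1$ for almost every $x$. Hence $\lambda$ is bounded, and therefore constant, with $|\lambda|^2\deg f=1$. If $\phi$ is onto, then $\Phi_Y$ is the canonical map of $Y$. This gives the assertion on bimeromorphy.
\end{proof}

If $\phi$ is onto and both canonical bundles are very ample, the map $f$ just constructed is biholomorphic, and $|\lambda|=1$ under the normalization \eqref{normal}.

\section{Rigidity of the other cohomology classes}\label{s4}

Until the proof of Theorem \ref{main}, we make the following assumption.

\medskip\noindent
$(*)$\quad $X$ has dimension $n\ge2$ and a very ample canonical bundle. The Hodge automorphism $\phi$ of $H^*(X,\R)$ preserves the integral, is the identity on $H^{n,0}(X)$, and satisfies $\phi_k(\E(X^k))\subset\E(X^k)$ for all $k$.

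\medskip
The form $\beta=\sum|\eta_j|^2$ is then a smooth volume form of mass $g$.

Consider families $F(s,t,t')$ of closed real $(n,n)$-currents on $X\times X$, where $s,t,t'$ are vectors in Euclidean spaces. Call such a family \emph{admissible} if it is affine in each of the three variables and positive whenever $\|s\|,\|t\|,\|t'\|\le1$. The next lemma encodes the variables by anticommuting matrices, a device familiar from Tsirelson's work on Bell inequalities \cite{Ts}.

\begin{lemma}\label{transfer}
For every admissible family $F$ of smooth forms, there is an admissible family $F'$ of currents such that $\{F'(s,t,t')\}=\phi_2\{F(s,t,t')\}$ for all $s,t,t'$.
\end{lemma}
\begin{proof}
By adding idle coordinates, we can assume that the three variables lie in $\R^m$. Write $F=\sum_{i,j,k=0}^mF_{ijk}\,s_it_jt_k'$, with $s_0=t_0=t_0'=1$.

Let $N=2^m$, and define real symmetric $N\times N$ matrices by $\Gamma_0=I$ and
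$$\Gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(m-i)}\qquad(1\le i\le m).$$
The matrices $\Gamma_1,\dots,\Gamma_m$ anticommute and have square $I$. So $\Gamma(s)=\sum_{i=0}^ms_i\Gamma_i$ is positive semidefinite for $\|s\|\le1$. Also $\operatorname{tr}(\Gamma_i\Gamma_j)=N\delta_{ij}$ for $0\le i,j\le m$.

On $W=X^N$, put $\tau_a=\eta_1(y_a)$ and define $\Psi_a$ as in Lemma \ref{average}(b). Consider the closed real forms
$$w_i=\sum_{a,b}(\Gamma_i)_{ab}\la\tau_a,\tau_b\ra,\qquad S(s)=\frac1N\sum_{a,b}\Gamma(s)_{ab}\la\Psi_a,\Psi_b\ra+CJ_N.$$
They have the following properties.
\begin{enumerate}
\item[(1)] On every $n$-plane, $(w_1^2+\dots+w_m^2)^{1/2}\le w_0$. Indeed, $\sum s_iw_i$ is a sum of forms $|\sum z_a\tau_a|^2$ when $\|s\|\le1$.
\item[(2)] For $C$ large, $S(s)$ is strongly positive for all $\|s\|\le1$. This follows from Lemma \ref{average}(b), since $\Gamma(s)/N$ is positive semidefinite of trace one.
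\item[(3)] $\int_Ww_i\wedge S(s)=s_i$. Indeed, $w_i\wedge J_N=0$ for degree reasons, and the other terms give $\operatorname{tr}(\Gamma_i\Gamma(s))/N$.
\item[(4)] The classes $\{w_i\}$ are fixed by $\phi_N$.
\end{enumerate}

Let $M_0=X^2$ and $M_1=M_2=M_3=W$, and use the notation of Lemma \ref{split} with $d=(n,n,n,n)$. Define
$$\Omega=\sum_{i,j,k}F_{ijk}\wedge w_i\wedge w_j\wedge w_k,$$
where the four factors live on $M_0,\dots,M_3$ respectively. By (1), the value of $\Omega$ on a plane $\bigoplus\xi_a$ with $\dim\xi_a=n$ is a non-negative multiple of $F(s,t,t')|_{\xi_0}$, for some $s,t,t'$ in the unit ball. So for every $\epsilon>0$, the smooth closed form $\Omega+\epsilon\omega^d+C_\epsilon G$ is positive for some $C_\epsilon$. By $(*)$, the image of its class under $\phi_{2+3N}$ contains a positive closed current $T_\epsilon$.

Let $F_\epsilon'(s,t,t')$ be the push-forward to $M_0$ of $T_\epsilon\wedge S(s)\wedge S(t)\wedge S(t')$, where the last three factors live on $M_1,M_2,M_3$. By (2), this is an admissible family. Every term of $G$ has bidegree different from $(n,n)$ on some $M_a$ with $a\ge1$. So $G$ does not contribute to the class of $F_\epsilon'$. By (3) and (4),
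$$\{F_\epsilon'(s,t,t')\}=\phi_2\{F(s,t,t')\}+\epsilon\,c(s,t,t')\,\phi_2\{\omega_0^n\},$$
with a function $c$ independent of $\epsilon$. An admissible family is determined by its values at finitely many points of the product of the unit balls, and there the masses are bounded as $\epsilon\to0$. A weak limit along a subsequence is the required family.
\end{proof}

Let $\mathbb S$ be the unit sphere of $\R^{m+1}$.

\begin{lemma}\label{touch}
Let $R(s)$, $s\in\mathbb S$, be half-densities on $X$ such that the function $R/\beta^{1/2}$ is close enough to $1$ in $C^2(\mathbb S\times X)$. For every $(s^0,x^0)\in\mathbb S\times X$, there is an affine map $\sigma:\R^{m+1}\to H^{n,0}(X)$ such that $|\sigma(s)|\le R(s)$ on $\mathbb S\times X$, with equality at $(s^0,x^0)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of unit linear forms $\xi$ on $H^{n,0}(X)$ which are proportional to the evaluation at some point $x$. Then $|\xi(\sigma)|=|\sigma|/\beta^{1/2}$ at $x$. As the canonical bundle is very ample, $\Sigma$ is a compact submanifold and a circle bundle over $X$. The map
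$$(s,\xi)\mapsto2^{-1/2}(\xi,s_1\xi,\dots,s_{m+1}\xi)$$
embeds $\mathbb S\times\Sigma$ as a compact submanifold $Z$ of the unit sphere of a Euclidean space. The real linear functions restrict to $Z$ as the functions $\re\xi(\sigma(s))$, with $\sigma$ affine.

Regard $\tilde R=R/\beta^{1/2}$ as a function on $Z$, and choose $z^0\in Z$ above $(s^0,x^0)$. The gradient $\nabla\tilde R(z^0)$ is tangent to $Z$, hence orthogonal to $z^0$. Consider the linear function $\ell(z)=\tilde R(z^0)\,z\cdot z^0+\nabla\tilde R(z^0)\cdot z$. On $Z$ we have
$$\ell(z)=\tilde R(z^0)+\nabla\tilde R(z^0)\cdot(z-z^0)-\tfrac12\tilde R(z^0)\|z-z^0\|^2.$$
By Taylor's formula, the first two terms differ from $\tilde R(z)$ by at most $C_Z\|\tilde R-1\|_{C^2}\|z-z^0\|^2$, where $C_Z$ depends only on $Z$. So $\ell\le\tilde R$ on $Z$, with equality at $z^0$. Since $\tilde R$ is constant along the circles, the affine map corresponding to $\ell$ has the required properties.
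\end{proof}

\begin{proposition}\label{local}
Let $u$ be a K\"ahler class such that $\phi(u)$ is K\"ahler. Let $\gamma$ be a smooth closed real $(p,p)$-form, with $0<p<n$. Then $\phi\{\gamma\}$ contains a closed current supported in $\supp\gamma$. If moreover $\phi(u)=u$, then $\phi\{\gamma\}=\{\gamma\}$.
\end{proposition}
\begin{proof}
\emph{Step 1: a family of metrics.} Rescale $u$ so that $\int u^n=g$. Let $v_0\in u$ and $v_0'\in\phi(u)$ be the K\"ahler forms with $v_0^n=v_0'^{\,n}=\beta$.

Choose a finite-dimensional space of forms $dd^c\chi$, with $\chi$ smooth and real, whose values span the real $(1,1)$-forms at every point. In this space, choose $\delta_1,\dots,\delta_m$ such that no non-zero polynomial of degree at most $n$ vanishes at all of them. For small $r>0$, let $v_i'=v_0'+r\delta_i$, and let $v_i\in u$ be the K\"ahler form with $v_i^n=v_i'^{\,n}$. Then $v_i\to v_0$ smoothly as $r\to0$.

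For $s\in\R^{m+1}$, define the closed forms
\begin{align*}
a(s)&=v_0^p+\sum_{i=1}^ms_i(v_i^p-v_0^p)+s_{m+1}\,r\gamma,\\
b(s)&=v_0^{n-p}+\sum_{i=1}^ms_i(v_i^{n-p}-v_0^{n-p}).
\end{align*}
Let $e_1,\dots,e_{m+1}$ be the standard basis. For $1\le i\le m$, the forms $a(s)-v_i^p$ and $b(s)-v_i^{n-p}$ have $v_i$-norm at most $\epsilon_r\|s-e_i\|$, where $\epsilon_r\to0$ as $r\to0$. Put
$$\mu_i(s)=a(s)\wedge v_i^{n-p}+b(s)\wedge v_i^p,\qquad R_i(s)=\frac{\mu_i(s)-C_0\epsilon_r^2\|s-e_i\|^2v_i^n}{2\,(v_i^n)^{1/2}}.$$
Then $R_i/\beta^{1/2}\to1$ in $C^2(\mathbb S\times X)$ as $r\to0$. Fix $r$ so small that Lemmas \ref{amgm} and \ref{touch} apply, and let $R=\max_iR_i$. The first lemma gives, for $s\in\mathbb S$ and every positive $(1,1)$-form $h$ at a point,
\begin{equation}\label{lower}
a(s)\wedge h^{n-p}+b(s)\wedge h^p\ge2R(s)\,(h^n)^{1/2}.
\end{equation}
Take a dense sequence $(\sigma_j)$ in the set of affine maps $\sigma:\R^{m+1}\to H^{n,0}(X)$ with $|\sigma|\le R$ on $\mathbb S\times X$. The second lemma gives
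\begin{equation}\label{sup}
\sup_j|\sigma_j(s)|=R(s)\quad\text{on }\mathbb S\times X.
\end{equation}

\medskip\noindent\emph{Step 2: transfer of the family.} Fix an integer $l\ge2$ and put $\tau=(1-1/l)^{1/2}\eta_1$. Let $\theta\in g^{-1/n}u$ and $\theta'\in g^{-1/n}\phi(u)$ be the K\"ahler forms with
$$\theta^n=\theta'^{\,n}=|\tau|^2+\beta/(gl).$$
This volume form has mass one. For $t,t'\in\R^l$, define on $X\times X$
$$F(s,t,t')=a(s)(x)\wedge\theta(y)^{n-p}+b(s)(x)\wedge\theta(y)^p+2\re\sum_{j=1}^lt_jt_j'\la\sigma_j(s)(x),\tau(y)\ra.$$

This family is admissible. By convexity, it is enough to check positivity for $s\in\mathbb S$. By density, it is enough to consider $n$-planes which are graphs over the first factor. On such a plane, $\theta(y)$ restricts to a positive $(1,1)$-form $h$ with $|\tau(y)|^2\le h^n$. Positivity then follows from \eqref{lower}, \eqref{sup} and the inequality $\sum|t_jt_j'|\le1$.

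Let $F'$ be given by Lemma \ref{transfer}. Put $A(s)=F'(s,0,0)$, and let $c_j(s)$ be the coefficient of $t_jt_j'$ in $F'$. This coefficient is cohomologous to $2\re\la\sigma_j(s)(x),\tau(y)\ra$. Averaging the values of $F'$ at $(t,t')=(e_j,\pm e_j)$ and $(-e_j,\mp e_j)$ shows that $A(s)\pm c_j(s)\ge0$ for $\|s\|\le1$. Define
$$a_k(s)=\pi_*\big(A(s)\wedge\theta'(y)^k\big)\qquad(0\le k\le n).$$
These are closed $(k,k)$-currents, affine in $s$ and positive for $\|s\|\le1$. Their classes are
\begin{equation}\label{classes}
\{a_k(s)\}=\delta_{k,p}\,\phi\{a(s)\}+\delta_{k,n-p}\,\phi\{b(s)\}.
\end{equation}
Put $\mu_i'(s)=\sum_ka_k(s)\wedge v_i'^{\,n-k}$.

Let $\zeta$ be a continuous $(n,0)$-form with $|\zeta|^2\le v_i^n$. By Lemma \ref{average}(a), the two forms
$$\Xi_\pm=\sum_kv_i'(x)^{n-k}\wedge\theta'(y)^k\pm2\re\la\zeta(x),\tau(y)\ra$$
are strongly positive. Hence $(A+c_j)\wedge\Xi_-+(A-c_j)\wedge\Xi_+\ge0$. We push this inequality forward and use Lemma \ref{push} and \eqref{cross}. The result is
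$$\mu_i'(s)\ge(-1)^n\|\tau\|^2\,2\re\la\sigma_j(s),\zeta\ra.$$
Take $\zeta=(-1)^n(v_i^n)^{1/2}\sigma_j(s)/(|\sigma_j(s)|+\epsilon\beta^{1/2})$ and let $\epsilon\to0$. We obtain
$$\mu_i'(s)\ge2(1-1/l)\,|\sigma_j(s)|\,(v_i^n)^{1/2}\quad\text{for }j\le l.$$

The classes \eqref{classes} do not depend on $l$. So we can let $l\to\infty$ and extract limits of the affine families $a_k$. We keep the same notation for the limits. A measure which dominates countably many continuous densities dominates their supremum. Therefore \eqref{sup} gives, for $s\in\mathbb S$,
\begin{equation}\label{key}
\mu_i'(s)\ge2R_i(s)\,(v_i^n)^{1/2}=\mu_i(s)-C_0\epsilon_r^2\|s-e_i\|^2v_i^n.
\end{equation}

\medskip\noindent\emph{Step 3: differentiation.} By \eqref{classes}, and since $\{v_i'\}=\phi\{v_i\}$, the signed measure $D_i(s)=\mu_i'(s)-\mu_i(s)$ has total integral zero. By \eqref{key}, its total variation is therefore $O(\|s-e_i\|^2)$ on $\mathbb S$. As $D_i$ is affine,
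$$2\sin t\;\frac{\partial D_i}{\partial s_{m+1}}=D_i(\cos t\,e_i+\sin t\,e_{m+1})-D_i(\cos t\,e_i-\sin t\,e_{m+1})=O(t^2).$$
Hence $\partial D_i/\partial s_{m+1}=0$. Put $\gamma_k=r^{-1}\partial a_k/\partial s_{m+1}$. These are closed real currents of order zero, and $\{\gamma_p\}=\phi\{\gamma\}$. We have proved that
\begin{equation}\label{identity}
\sum_{k=0}^n\gamma_k\wedge(v_0'+r\delta_i)^{n-k}=\gamma\wedge v_i^{n-p}\qquad(1\le i\le m).
\end{equation}

Write $\gamma_k=\tilde\gamma_k\,\mu$, with a common positive measure $\mu$ and measurable forms $\tilde\gamma_k$. For $\mu$-almost every $x\notin\supp\gamma$, the polynomial
$$h\mapsto\sum_k\tilde\gamma_k(x)\wedge h^{n-k}$$
on the real $(1,1)$-forms at $x$ vanishes at all the points $v_0'(x)+r\delta_i(x)$. By the choice of the $\delta_i$, it is zero, and so is each of its homogeneous parts. The powers $h^{n-k}$ span the real $(n-k,n-k)$-forms, so $\tilde\gamma_k(x)=0$. Thus $\gamma_p$ is supported in $\supp\gamma$.

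If $\phi(u)=u$, then $v_i=v_i'$ by Calabi's uniqueness theorem. We can then move the right side of \eqref{identity} to the left. The same argument applies on all of $X$, with $\gamma_p-\gamma$ in place of $\gamma_p$. It gives $\gamma_p=\gamma$.
\end{proof}

\begin{corollary}\label{pp}
Under $(*)$, the map $\phi$ is the identity on $H^{p,p}(X)$ for every $p$.
\end{corollary}
\begin{proof}
The cases $p=0$ and $p=n$ are clear. If $u'$ is K\"ahler and $\alpha\in\E^{n-1}(X)$, then
$$\int\phi^{-1}(u')\cup\alpha=\int u'\cup\phi(\alpha)\ge0.$$
By the Demailly--P\u aun theorem, $\phi^{-1}$ sends the K\"ahler cone into its closure. Being an open map, it sends the K\"ahler cone into itself. So there is a class $u$ as in Proposition \ref{local}.

Let $D$ be a smooth canonical divisor. It is connected because it is ample and $n\ge2$. Let $U$ be a tubular neighbourhood of $D$. Give $\mathcal O(D)$ a smooth metric for which its canonical section has norm one outside a compact subset of $U$. Its curvature form $\gamma\in\{D\}$ has compact support in $U$. By Proposition \ref{local}, $\phi\{D\}$ comes from $H^2_c(U,\R)$. By the Thom isomorphism, this space is generated by the class of $D$. Hence $\phi\{D\}=c\{D\}$ for some real $c$.

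We have $c\ge0$ because $\phi\{D\}\in\E^1(X)$, and $c^n=1$ because $\phi$ preserves the integral. So $\phi$ fixes the K\"ahler class $\{D\}$. The last assertion of Proposition \ref{local}, with $u=\{D\}$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), and normalize $\phi$ by \eqref{normal}.

Suppose first that $n\ge2$. Section \ref{s3} gives a biholomorphism $f:Y\to X$ such that $\phi=\lambda f^*$ on $H^{n,0}(X)$, with $|\lambda|=1$. Replace $\phi$ by $(f^{-1})^*\circ\phi\circ\kappa_z$, where $z^n\lambda=1$. We can then assume that $Y=X$ and that $(*)$ holds. Each pair $(X^k,\phi_k)$ also satisfies $(*)$. By Corollary \ref{pp}, $\phi_k$ fixes all classes of type $(p,p)$ on $X^k$, for all $k$ and $p$.

Let $\alpha\ne0$ be a class of type $(p,q)$ on $X$, and call $p-q$ its weight. The class $\alpha\otimes\bar\alpha$ is fixed by $\phi_2$. So $\phi(\alpha)=\chi(\alpha)\alpha$ for a number $\chi(\alpha)$ of modulus one, and $\chi(\bar\alpha)=\chi(\alpha)^{-1}$. If the weights of $\alpha_1,\dots,\alpha_k$ have sum zero, then $\alpha_1\otimes\dots\otimes\alpha_k$ is fixed by $\phi_k$, and $\prod\chi(\alpha_j)=1$. Thus $\chi$ defines a unitary character of the subgroup of $\Z$ generated by the weights. Extend it to a character $w\mapsto z^w$ of $\Z$, with $|z|=1$. Then $\phi=\kappa_z$, which proves (iii).

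Suppose now that $n=1$. Apply Proposition \ref{L1} to $X^2$ and $\phi_2$, with the forms $\sigma_a(x)\wedge\eta_1(y)$. This gives the conclusion of that proposition for the curves $X$ and $Y$. The argument at the end of Section \ref{s3} then yields a biholomorphism $f$ with $\phi=\lambda f^*$ on $H^{1,0}(X)$ and $|\lambda|=1$. Since $H^{1,0}(X)$ and its conjugate generate the cohomology algebra, $\phi=f^*\circ\kappa_\lambda$.
\end{proof}

We have used (i) in two ways only. Classes of smooth positive closed forms are sent to classes of positive closed currents, and some K\"ahler class is sent to a K\"ahler class. Both facts remain true if, in (i), $\E$ is replaced by the set of classes of smooth positive closed forms, or by the set of classes of positive closed currents with continuous super-potentials. Indeed, a $(1,1)$-class of either kind is non-negative on $\E^{n-1}$ by \cite{Vu}. So $\phi$ sends the K\"ahler cone of $X$ into the closure of that of $Y$, and hence into its interior. Theorem \ref{main} therefore holds for these cones too.

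For strongly positive currents, we have proved Theorem \ref{cube} but not the finer Theorem \ref{main}. We also do not know whether $X^3$ can be replaced by $X^2$ in Theorem \ref{cube}.

\begin{thebibliography}{99}
\bibitem{BH} F.~Babaee and J.~Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017), 2749--2813.
\bibitem{BC} I.~Bauer and F.~Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. 8 (2004), 363--390.
\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.
\bibitem{Chi} C.-Y.~Chi, \emph{Pseudonorms and theorems of Torelli type}, J. Differential Geom. 104 (2016), 239--273.
\bibitem{CY} C.-Y.~Chi and S.-T.~Yau, \emph{A geometric approach to problems in birational geometry}, Proc. Natl. Acad. Sci. USA 105 (2008), 18696--18701.
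\bibitem{DELV} O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. 147 (2011), 1793--1818.
\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{Dem92} J.-P.~Demailly, \emph{Courants positifs et th\'eorie de l'intersection}, Gaz. Math. 53 (1992), 131--159.
\bibitem{DP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274. Statements are numbered as in arXiv:math/0105176.
\bibitem{DWZZ} F.~Deng, Z.~Wang, L.~Zhang and X.~Zhou, \emph{Linear invariants of complex manifolds and their plurisubharmonic variations}, J. Funct. Anal. 279 (2020), 108514.
\bibitem{DS09} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. 203 (2009), 1--82.
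\bibitem{DS10} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms}, J. Algebraic Geom. 19 (2010), 473--529.
\bibitem{Markovic} V.~Markovic, \emph{Biholomorphic maps between Teichm\"uller spaces}, Duke Math. J. 120 (2003), 405--431.
\bibitem{PY} G.~Prasad and S.-K.~Yeung, \emph{Fake projective planes}, Invent. Math. 168 (2007), 321--370.
\bibitem{Royden} H.~L.~Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66 (1971), 369--383.
\bibitem{Rudin} W.~Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. 25 (1976), 215--228.
\bibitem{Ts} B.~S.~Tsirelson, \emph{Quantum analogues of the Bell inequalities. The case of two spatially separated domains}, J. Soviet Math. 36 (1987), 557--570.
\bibitem{Vu} D.-V.~Vu, \emph{Intersection of positive closed currents of higher bidegree}, Michigan Math. J. 65 (2016), 863--872.
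\bibitem{WN} D.~Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S.~Boucksom, J. Amer. Math. Soc. 32 (2019), 675--689.
\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
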